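\documentclass[12pt]{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The Trudinger-Moser inequality on convex planar domains]{A short proof of the sharp Trudinger-Moser inequality on convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lu and Yang proved that, on a proper convex domain $\Omega\subset\mathbb{R}^{2}$, the condition
\[
\int_{\Omega}|\nabla u|^{2}dxdy-\frac{1}{4}\int_{\Omega}\frac{u^{2}}{d(z,\partial\Omega)^{2}}dxdy\leq1,\qquad u\in C_0^\infty(\Omega),
\]
gives a uniform bound for the integral of $(e^{4\pi u^{2}}-1-4\pi u^{2})/d(z,\partial\Omega)^{2}$, and also for the integral of $e^{4\pi u^{2}}$ when $\Omega$ is bounded. This settled a conjecture of Wang and Ye.

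We give a short proof that stays on $\Omega$. Apart from textbook real analysis, it uses only the isoperimetric inequality in the Euclidean plane. It needs no conformal map, no hyperbolic geometry and no previously known inequality of Hardy or Trudinger-Moser type.
\end{abstract}

\maketitle

\section{Introduction}

On a bounded planar domain, functions in $W^{1,2}_{0}$ need not be bounded, but their squares are exponentially integrable, as Trudinger \cite{t} showed. The best exponent was found by Moser \cite{mo}.

\medskip

\noindent\textbf{Theorem A.} \emph{There is a constant $c_0$ such that $\int_{\Omega}e^{4\pi u^{2}}dxdy\leq c_{0}|\Omega|$ whenever $\Omega\subset\mathbb{R}^{2}$ is a bounded domain, $u\in C^{\infty}_{0}(\Omega)$ and $\int_{\Omega}|\nabla u|^{2}dxdy\leq1$. No number larger than $4\pi$ has this property.}

\medskip

Wang and Ye \cite{wy} discovered that on the unit disc $\mathbb{B}=\{z=x+iy:|z|<1\}$ the exponent $4\pi$ survives when the full Hardy term is subtracted from the energy. Write
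\[
\mathcal{H}(u)=\int_{\mathbb{B}}|\nabla u|^{2}dxdy-\int_{\mathbb{B}}\frac{u^{2}}{(1-|z|^{2})^{2}}dxdy.
\]

\begin{theorem}[\cite{wy}]\label{th1}
The integrals $\int_{\mathbb{B}}e^{4\pi u^{2}}dxdy$ are uniformly bounded over all $u\in C^{\infty}_{0}(\mathbb{B})$ with $\mathcal{H}(u)\leq1$.
\end{theorem}

They asked for the same on a convex domain $\Omega$, with $\mathcal{H}$ replaced by
\[
H_{d}(u)=\int_{\Omega}|\nabla u|^{2}dxdy-\frac{1}{4}\int_{\Omega}\frac{u^{2}}{d(z,\partial\Omega)^{2}}dxdy.
\]

\noindent\textbf{Conjecture} (\cite{wy}). \emph{If $\Omega$ is regular, bounded and convex, then the integrals $\int_{\Omega}e^{4\pi u^{2}/H_{d}(u)}dxdy$ are uniformly bounded over all nonzero $u\in C^{\infty}_{0}(\Omega)$.}

\medskip

From Theorem \ref{th1}, Mancini, Sandeep and Tintarev derived a version with the hyperbolic measure.

\begin{theorem}[\cite{mst}]\label{th2}
The integrals
\[
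\int_{\mathbb{B}}\frac{e^{4\pi u^{2}}-1-4\pi u^{2}}{(1-|z|^{2})^{2}}dxdy
\]
are uniformly bounded over all $u\in C^{\infty}_{0}(\mathbb{B})$ with $\mathcal{H}(u)\leq1$.
\end{theorem}

Lu and Yang \cite{ly} proved the conjecture by carrying Theorem \ref{th2} over to $\Omega$. This step uses the Riemann mapping theorem, a comparison of the hyperbolic density with $1/d(z,\partial\Omega)$, and an improved Hardy inequality. They obtain Theorem \ref{th2} itself from the hyperbolic heat kernel, an $L^4$ inequality of Beckner, and lemmas of O'Neil and Adams.

The original proof of Theorem \ref{th1} was by blow-up analysis, and shorter proofs are now known. Tintarev \cite{ti} uses a ground state transform and Nguyen \cite{n2} transplants a Green function. Comparisons of the hyperbolic energy with a Euclidean one are used in \cite{n1,llwy} and, in higher dimensions, in \cite{dgll}. These arguments begin with symmetrization in hyperbolic space and end by invoking a Euclidean Trudinger-Moser inequality. To reach a convex domain, they must still be followed by the conformal step of \cite{ly}.

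\medskip

The aim of this paper is to show that the passage through the disc can be omitted. We rearrange $u$ directly with respect to the measure $dxdy/d(z,\partial\Omega)^{2}$. The sharp isoperimetric inequality for this measure is not needed, because two one-line estimates are enough. One is accurate for small sets and produces the constant $4\pi$. The other is accurate for large sets and produces the constant $\frac14$. What remains is calculus on the half-line.

The individual devices have precedents. Filippas, Maz'ya and Tertikas \cite{fmt} apply the $L^1$ Sobolev inequality to a function multiplied by a power of the distance, together with the superharmonicity of the distance. Lemma \ref{lem31} is a P\'olya-Szeg\H{o} inequality, proved by the standard difference quotient argument (cf.\ Talenti \cite{ta}). That an isoperimetric bound which is sharp only for small sets can yield Moser's exponent is known from Cianchi \cite{ci}; see also Morpurgo and Qin \cite{mq}. The closest earlier result is the splitting of the energy on hyperbolic space in Nguyen \cite[Section 3.1]{n1}, of which Lemma \ref{lem32} is an analogue. Our contribution is to obtain such a splitting on every convex domain by elementary means, and to read off the theorem from it.

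We prove the theorem of Lu and Yang in the following form, which makes the dependence on $\Omega$ explicit. Theorems \ref{th1} and \ref{th2} are not used; they come out as corollaries in Section 5.

\begin{theorem}\label{th3}
There is an absolute constant $C$ with the following property. If $\Omega\neq\mathbb{R}^{2}$ is a convex domain in $\mathbb{R}^2$ and $u\in C^{\infty}_{0}(\Omega)$ satisfies $H_{d}(u)\leq1$, then
\begin{equation}\label{main1}
\int_{\Omega}\frac{e^{4\pi u^{2}}-1-4\pi u^{2}}{d(z,\partial\Omega)^{2}}dxdy\leq C.
\end{equation}
If in addition $\Omega$ is bounded, then
\begin{equation}\label{main2}
\int_{\Omega}e^{4\pi u^{2}}dxdy\leq(2+C)|\Omega|.
\end{equation}
\end{theorem}

\section{distance function}

Throughout, $\Omega$ is as in Theorem \ref{th3}, and
\[
\delta(z)=d(z,\partial\Omega),\qquad d\mu=\frac{dxdy}{\delta^{2}}.
\]
We use the isoperimetric inequality in its functional form \cite{ff}: every compactly supported Lipschitz function $\varphi$ on $\mathbb{R}^2$ satisfies
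\begin{equation}\label{iso}
2\sqrt{\pi}\left(\int_{\mathbb{R}^{2}}\varphi^{2}dxdy\right)^{1/2}\leq\int_{\mathbb{R}^{2}}|\nabla\varphi|dxdy.
\end{equation}

\begin{lemma}\label{lem21}
If $v\geq0$ is Lipschitz with compact support in $\Omega$, then
\[
\int_{\Omega}\frac{|\nabla v|}{\delta}dxdy\geq\max\left\{\int_{\Omega}v\,d\mu,\;\;2\sqrt{\pi}\left(\int_{\Omega}v^{2}d\mu\right)^{1/2}-\int_{\Omega}v\,d\mu\right\}.
\]
\end{lemma}

\begin{proof}
Recall that $|\nabla\delta|=1$ a.e., and that $\delta$ is concave because $\Omega$ is convex. Put $\varphi=v/\delta$, so that $\nabla\varphi=\nabla v/\delta-v\nabla\delta/\delta^{2}$. The second bound follows from (\ref{iso}) and the triangle inequality. For the first, mollify $\delta$ and integrate by parts. Since $\delta$ is concave and $\varphi\geq0$, this gives
\[
0\leq\int_{\Omega}\nabla\delta\cdot\nabla\varphi\,dxdy\leq\int_{\Omega}\frac{|\nabla v|}{\delta}dxdy-\int_{\Omega}v\,d\mu.\qedhere
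\]
\end{proof}

\section{rearrangement on a convex domain}

Fix $u\in C^{\infty}_{0}(\Omega)$. Its non-increasing rearrangement with respect to $\mu$, written in a radial variable, is
\[
f(r)=\inf\{s\geq0:\mu(\{|u|>s\})\leq\pi r^{2}\},\qquad r>0.
\]
This function is bounded and vanishes for large $r$. It has the usual properties:
\begin{equation}\label{level}
\mu(\{|u|>f(r)\})\leq\pi r^{2},\qquad \mu(\{|u|\geq f(r)\})\geq\pi r^{2}\;\;\text{if }f(r)>0,
\end{equation}
and, for every continuous increasing $G$ on $[0,\infty)$ with $G(0)=0$,
\begin{equation}\label{equi}
\int_{\Omega}G(|u|)d\mu=2\pi\int^{\infty}_{0}G(f(r))\,rdr.
\end{equation}

\begin{lemma}\label{lem31}
The function $f$ is locally Lipschitz on $(0,\infty)$, and
\[
\frac{\pi}{2}\int^{\infty}_{0}r\max\{r,2-r\}^{2}f'(r)^{2}dr\leq\int_{\Omega}|\nabla u|^{2}dxdy.
\]
\end{lemma}

\begin{proof}
Let $0<a<b$, and set
\[
h=f(a)-f(b),\qquad S=\{f(b)<|u|<f(a)\},\qquad v=\min\{(|u|-f(b))_{+},h\}.
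\]
Then $|\nabla v|=|\nabla u|\chi_{S}$ a.e. By (\ref{level}),
\[
\pi a^{2}h\leq\int_{\Omega}v\,d\mu\leq\pi b^{2}h,\qquad\int_{\Omega}v^{2}d\mu\geq\pi a^{2}h^{2},\qquad\mu(S)\leq\pi(b^{2}-a^{2}).
\]
Lemma \ref{lem21} and the Cauchy-Schwarz inequality therefore give
\begin{equation}\label{quot}
\pi h\max\{a^{2},2a-b^{2}\}\leq\int_{S}\frac{|\nabla u|}{\delta}dxdy\leq\left(\pi(b^{2}-a^{2})\int_{S}|\nabla u|^{2}dxdy\right)^{1/2}.
\end{equation}
The middle term is at most $\mu(S)\max(\delta|\nabla u|)$. Hence $a^{2}h\leq(b^{2}-a^{2})\max(\delta|\nabla u|)$, and $f$ is locally Lipschitz.

The function $E(r)=\int_{\{|u|>f(r)\}}|\nabla u|^{2}dxdy$ is non-decreasing, and the last integral in (\ref{quot}) is at most $E(b)-E(a)$. Divide (\ref{quot}) by $b-a$, let $b\downarrow a$ and square. For almost every $a$ we get
\[
\pi^{2}a^{2}\max\{a,2-a\}^{2}f'(a)^{2}\leq2\pi aE'(a).
\]
The lemma follows, since $\int^{\infty}_{0}E'(a)da\leq\int_{\Omega}|\nabla u|^{2}dxdy$.
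\end{proof}

\begin{lemma}\label{lem32}
Let $w(r)=rf(r)$. Then
\begin{equation}\label{key}
\frac{\pi}{2}\int^{\infty}_{0}rw'(r)^{2}dr+2\pi\int^{1}_{0}r(1-r)f'(r)^{2}dr\leq H_{d}(u).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{equi}), $\frac14\int_{\Omega}u^{2}d\mu=\frac{\pi}{2}\int^{\infty}_{0}rf^{2}dr$. Subtract this from the inequality of Lemma \ref{lem31}, and use the identities
\[
\max\{r,2-r\}^{2}=r^{2}+4(1-r)_{+},\qquad r^{3}(f')^{2}-rf^{2}=r(w')^{2}-(w^{2})'.
\]
The term $(w^{2})'$ integrates to zero, because $w(0+)=0$ and $w$ vanishes for large $r$.
\end{proof}

\begin{remark}
By (\ref{key}), $H_d(u)>0$ unless $u\equiv0$. So the conjecture follows from (\ref{main2}) applied to $u/\sqrt{H_d(u)}$.
\end{remark}

\section{proof of Theorem \ref{th3}}

The next statement is Moser's one-dimensional lemma \cite{mo}, with a nonzero initial value allowed. To keep the paper self-contained we include a proof, which is the level set argument found in Adams \cite{ad}.

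\begin{lemma}\label{lem41}
Let $K>0$, and let $g$ be locally Lipschitz on $[0,\infty)$ with $g(0)^{2}/K+\int^{\infty}_{0}g'(t)^{2}dt\leq1$. Then
\[
\int^{\infty}_{0}e^{g(t)^{2}-t}dt\leq22e^{K}.
\]
\end{lemma}

\begin{proof}
Put $\psi(t)=g(0)t/K$ for $0\leq t\leq K$ and $\psi(t)=g(t-K)$ for $t\geq K$. Then $\psi(0)=0$ and $\int^{\infty}_{0}(\psi')^{2}\leq1$, so $\psi(t)^{2}\leq t\int^{t}_{0}(\psi')^{2}\leq t$.

For $\lambda>0$ let $A_{\lambda}=\{t\geq0:\psi(t)^{2}\geq t-\lambda\}$. Suppose that $t$ and $t+\tau$ lie in $A_{\lambda}$, with $t\geq2\lambda$ and $\tau>0$. From $t\in A_{\lambda}$ we get $\int^{\infty}_{t}(\psi')^{2}\leq\lambda/t$. Hence
\[
t+\tau-\lambda\leq\psi(t+\tau)^{2}\leq\left(\sqrt{t}+\sqrt{\tau\lambda/t}\right)^{2}\leq t+2\sqrt{\tau\lambda}+\frac{\tau}{2}\leq t+4\lambda+\frac{3\tau}{4},
\]
so $\tau\leq20\lambda$. Thus $|A_{\lambda}|\leq22\lambda$, and by Fubini's theorem
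\[
e^{-K}\int^{\infty}_{0}e^{g(t)^{2}-t}dt\leq\int^{\infty}_{0}e^{\psi(t)^{2}-t}dt=\int^{\infty}_{0}|A_{\lambda}|e^{-\lambda}d\lambda\leq22.\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th3}.} Let $H_{d}(u)\leq1$, and let $f$ and $w$ be as in Section 3. By (\ref{equi}), the left side of (\ref{main1}) equals
\begin{equation}\label{goal}
2\pi\int^{\infty}_{0}(e^{4\pi f^{2}}-1-4\pi f^{2})\,rdr.
\end{equation}
We split this integral at $r=\frac12$. As in the truncation method of Lam and Lu \cite{ll}, the value at the cut is controlled by energy that the inner part does not use.

Since $4w-3f=(4r-3)f$, we have $f(\frac12)=\int^{3/4}_{1/2}(4w'-3f')dr$. On $[\frac12,\frac34]$ both weights $\frac{\pi}{2}r$ and $2\pi r(1-r)$ in (\ref{key}) are at least $\frac{\pi}{4}$. So the Cauchy-Schwarz inequality and (\ref{key}) give
\begin{equation}\label{cut}
\frac{4\pi f(\frac12)^{2}}{100}\leq\frac{\pi}{4}\int^{3/4}_{1/2}\left((w')^{2}+(f')^{2}\right)dr\leq1-2\pi\int^{1/2}_{0}r(1-r)(f')^{2}dr.
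\end{equation}

\medskip

\emph{The part $r\leq\frac12$.} Substitute $r=(1+e^{t/2})^{-1}$, $t\geq0$, and put $g(t)=\sqrt{4\pi}f(r)$. Since $dr/dt=-\frac12r(1-r)$, inequality (\ref{cut}) says exactly that $g(0)^{2}/100+\int^{\infty}_{0}(g')^{2}dt\leq1$. As $r^{2}\leq e^{-t}$, Lemma \ref{lem41} yields
\[
2\pi\int^{1/2}_{0}e^{4\pi f^{2}}rdr=\pi\int^{\infty}_{0}e^{g^{2}}r^{2}(1-r)dt\leq22\pi e^{100}.
\]

\medskip

\emph{The part $r\geq\frac12$.} Here $4\pi f^{2}\leq4\pi f(\frac12)^{2}\leq100$ by (\ref{cut}), and in particular $w(\frac12)\leq2$. The first term of (\ref{key}) and the Cauchy-Schwarz inequality give
\[
rf(r)=w(\tfrac12)+\int^{r}_{1/2}w'(\rho)d\rho\leq2+\sqrt{\log2r}.
\]
Since $e^{s}-1-s\leq s^{2}e^{s}$ for $s\geq0$, this part of (\ref{goal}) is at most
\[
32\pi^{3}e^{100}\int^{\infty}_{1/2}\frac{(2+\sqrt{\log2r})^{4}}{r^{3}}dr,
\]
which is a finite absolute constant. This proves (\ref{main1}).

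\medskip

Finally, let $\Omega$ be bounded. Then $\delta^{2}\leq|\Omega|/\pi$. Since $e^{s}\geq2s$, we also have
\begin{equation}\label{exp}
e^{s}\leq2+2(e^{s}-1-s).
\end{equation}
Taking $s=4\pi u^{2}$ and using (\ref{main1}), we get $\int_{\Omega}e^{4\pi u^{2}}dxdy\leq2|\Omega|+\frac{2}{\pi}C|\Omega|$, which implies (\ref{main2}). \qed

\section{proof of Theorem \ref{th1} and Theorem \ref{th2}}

Take for $\Omega$ the upper half-plane, where $\delta=y$. The map $F(z)=(z-i)/(z+i)$ sends $\Omega$ conformally onto $\mathbb{B}$, and
\[
\frac{|F'(z)|^{2}}{(1-|F(z)|^{2})^{2}}=\frac{1}{4y^{2}}.
\]
Hence $H_{d}(u\circ F)=\mathcal{H}(u)$ for $u\in C^{\infty}_{0}(\mathbb{B})$, and (\ref{main1}) for $u\circ F$ is Theorem \ref{th2} with the bound $C/4$. Theorem \ref{th1} then follows from (\ref{exp}), because $(1-|z|^{2})^{-2}\geq1$. \qed

\end{document}
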